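\documentclass{article}

\usepackage{theorem}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}

\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\hfill$\blacksquare$\par\medskip}

\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Constant Error Curve Problem for Varisolvent Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Best uniform approximations by polynomials are characterized by the alternation of the error.
Rice (1961) extended this characterization to varisolvent families, which are nonlinear families of functions defined by a local interpolation property and a bound on the number of intersections of two graphs.
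Dunham (1968) noticed that the proof does not cover the case in which the error is a nonzero constant.
Whether this case can occur is known as the constant error curve problem.

In this paper, we solve the problem.
We prove that a best approximation of degree $m$, near which the largest degree in the family is $N$, can have a nonzero constant error if and only if $m\ge 4$ and $N\ge m+2$.
In particular, the alternation theorem is false in its original generality.
We also prove that it is true for every varisolvent family from which best approximations always exist, and that it can fail for families that are closed in the uniform norm.
\end{abstract}

\section{Introduction}
Chebyshev's alternation theorem is the basis of the theory of uniform approximation on an interval.
It states that a polynomial of degree less than $m$ is a best approximation to a continuous function exactly when the error attains its maximum modulus, with alternating signs, at $m+1$ points.
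The proof uses little algebra.
What matters is that the graph of such a polynomial can be passed through $m$ prescribed points, and that two different graphs meet at most $m-1$ times.
Motzkin~\cite{Mo49} and Tornheim~\cite{To50} extended the theorem to all families of continuous functions with these two properties, which are called \emph{unisolvent}.

The most important nonlinear families, such as rational functions and exponential sums, are not unisolvent.
Interpolation is possible only locally, and the number of free parameters drops at degenerate members.
To include them, Rice~\cite{Ri61} introduced \emph{varisolvent families}.
Each member $u$ of such a family has its own \emph{degree} $d(u)$.
The values of $u$ at any $d(u)$ points can be perturbed freely within the family, and no other member agrees with $u$ at $d(u)$ points.
Rice's alternation theorem asserts that $u$ is a best approximation exactly when the error alternates at $d(u)+1$ points.
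This has become a standard framework for nonlinear Chebyshev approximation (see \cite{Br86,Ri69}).

In 1968, Dunham~\cite{Du68} pointed out a gap in the proof: it does not exclude a best approximation whose error is a nonzero constant.
We call a member of the family \emph{exceptional} if it is a best approximation of this kind.
The \emph{constant error curve problem} asks whether exceptional members exist.
In geometric terms, it asks whether every graph in a varisolvent family has arbitrarily close graphs lying strictly above it and strictly below it.
Exceptional members have been ruled out under several additional hypotheses.
To the best of our knowledge, neither a general proof nor a counterexample has been given.

In this paper, we show that exceptional members exist, and we determine exactly the degrees at which they occur.
Let $d^*(u)$ be the largest degree that occurs in every neighborhood of $u$.
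We prove that there is a varisolvent family with an exceptional member satisfying $d(u)=m$ and $d^*(u)=N$ if and only if $m\ge4$ and $N\ge m+2$ (Theorem~\ref{thm:main}).
The examples are explicit sets of polynomials.
The obstruction for $N=m+1$ is topological, and we obtain it from the Knaster--Kuratowski--Mazurkiewicz theorem.
We then ask which hypotheses restore the alternation theorem without any restriction on the degrees.
We prove that the existence of best approximations is enough, and hence so is local compactness (Theorem~\ref{thm:exist}).
On the other hand, closedness is not enough in any degree $m\ge4$ (Theorem~\ref{thm:closed}).

\subsection*{Related work}
Barrar and Loeb~\cite{BL68} proved that members of degree at most three are not exceptional.
Ling and Tornga~\cite{LT74} gave further sufficient conditions, such as extendability of the family to a larger interval.
Braess~\cite{Br74} established alternation for members of maximal degree, which corresponds to the case $N=m$ above.
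Our results show that the bound of Barrar and Loeb is best possible, and that the result of Braess extends by exactly one more degree.
In the general theory, the difficulty is usually avoided by excluding constant errors or by assuming that nearby members above and below exist (the \emph{density property}); see \cite[Chapter III]{Br86}.

\subsection*{Notation}
All functions are real and continuous on $[0,1]$, and only zeros in $[0,1]$ are counted.
\begin{itemize}[itemsep=0mm,leftmargin=*]
\item $\|g\|$: the maximum norm of a function $g$. $|y|$: the maximum norm of $y\in\R^m$.
\item $\Pi_N$: the span of $1,x,\dots,x^{N-1}$, with the norm $\|\cdot\|$.
\item $X=(x_1,\dots,x_m)$: a tuple of \emph{nodes} $0\le x_1<\dots<x_m\le1$.
\item $\omega_X(x):=(x-x_1)\cdots(x-x_m)$.
\item A function $g$ \emph{interpolates} the pair $(X,y)$ if $g(x_i)=y_i$ for $i=1,\dots,m$.
\end{itemize}

\section{Preliminaries}
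In this section, we collect the basic facts about varisolvent families that we need.
They are known (see \cite{BL68,Br86,Ri61}), and we include the short proofs of the lemmas.

\begin{defn}(Varisolvent families)\\
A set $F\subset C[0,1]$ is \emph{varisolvent} if for every $u\in F$ there is an integer $m=d(u)\ge1$, called the \emph{degree} of $u$, with the following properties.
\begin{itemize}
\item[(V1)] For every $g\in F\setminus\{u\}$, the function $g-u$ has at most $m-1$ zeros.
\item[(V2)] For every tuple $X$ of $m$ nodes and every $\varepsilon>0$, there is $\delta>0$ such that, whenever $|y_i-u(x_i)|<\delta$ for all $i$, some $g\in F$ with $\|g-u\|<\varepsilon$ interpolates $(X,y)$.
\end{itemize}
We put $d^*(u):=\inf_{\varepsilon>0}\sup\{d(g)\mid g\in F,\ \|g-u\|<\varepsilon\}$.
\end{defn}
The degree is unique, and (V2) also holds for fewer than $m$ nodes.
A member $u$ is a \emph{best approximation} to $f$ if $\|f-u\|\le\|f-g\|$ for all $g\in F$.
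The corrected form of Rice's theorem is as follows.

\begin{thm}(Alternation for nonconstant errors~\cite{Du68,Ri61})\\
\label{thm:rice}
Let $F$ be varisolvent, let $u\in F$, and suppose that $f-u$ is not constant.
Then $u$ is a best approximation to $f$ if and only if there are $d(u)+1$ points at which $f-u$ takes the values $\pm\|f-u\|$ with alternating signs.
\end{thm}

\begin{defn}(Exceptional members)\\
A member $u\in F$ is \emph{exceptional} if it is a best approximation to $u+c$ for some constant $c\ne0$.
\end{defn}
Replacing $F$ by $\pm(F-u)$ preserves varisolvence and degrees.
Hence, when we study an exceptional member, we may assume that $u=0$ and $c>0$.
The function $0$ is a best approximation to $c>0$ if and only if
\begin{equation}\label{eq:exc}
\text{no $g\in F$ satisfies $0<g<2c$ on $[0,1]$.}
\end{equation}

Let $w$ be a function with finitely many zeros.
We write $Z(w)$ for the number of its zeros, where a zero in $(0,1)$ at which $w$ does not change sign is counted twice.

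\begin{lem}\label{lem:count}
Let $F$ be varisolvent.
\begin{itemize}[itemsep=0mm]
\item[(a)] If $g,h\in F$ are distinct, then $Z(h-g)\le d(g)-1$.
\item[(b)] If $w$ has finitely many zeros and is alternately nonnegative and nonpositive at $t_0<\dots<t_r$, starting with either sign, then $Z(w)\ge r$.
\item[(c)] Every $u\in F$ has a neighborhood in $F$ on which the degree is at least $d(u)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The function $h-g$ has fewer than $d(h)$ zeros, so we can apply (V2) to $h$ at these zeros.
We keep the value at each zero that is counted once.
At each zero that is counted twice, we give the difference the sign opposite to the sign of $h-g$ nearby.
If the resulting $h'\in F$ is close enough to $h$, then $h'\ne g$ and $h'-g$ has at least $Z(h-g)$ zeros. Now apply (V1) to $g$.

(b) We may assume that $w$ does not vanish at all of the $t_i$.
Let $t_i<t_j$ be consecutive among those at which $w\neq0$.
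The contribution of $(t_i,t_j)$ to $Z(w)$ is at least $j-i-1$ and has the parity of $j-i$, so it is at least $j-i$.
The points before the first and after the last such $t_i$ are zeros. Summing gives the claim.

(c) By (V2), there is $h\in F$ such that $h-u$ has strictly alternating signs at $d(u)$ points.
The same holds for $h-g$ if $g$ is close to $u$, and then (V1) gives $d(g)\ge d(u)$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $F$ be varisolvent.
\begin{itemize}[itemsep=0mm]
\item[(a)] For every $g\in F$, every nonempty open interval $J\subset(0,1)$, and every $\varepsilon>0$, there is $h\in F$ with $\|h-g\|<\varepsilon$ and $h>g$ on $[0,1]\setminus J$.
\item[(b)] If $0\in F$ and \eqref{eq:exc} holds, then every $g\in F$ with $0<\|g\|<2c$ takes a negative value.
\item[(c)] (Barrar and Loeb~\cite{BL68}) Every exceptional member has degree at least four.
\end{itemize}
\end{lem}
\begin{proof}
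(a) Let $r$ be the even number among $d(g)-1$ and $d(g)-2$.
Using (V2), we prescribe $h=g$ at $r$ points of $J$ and $h(0)>g(0)$.
If $r=d(g)-2$, we also prescribe $h(1)>g(1)$, which makes $Z(h-g)$ even.
In both cases, Lemma~\ref{lem:count}(a) gives $Z(h-g)=r$.
Thus $h-g$ changes sign at the $r$ chosen points and has no other zero.

(b) Suppose that $g\ge0$. Choose $J$ such that $g>0$ on its closure. For small $\varepsilon$, part (a) gives $0<h<2c$, contrary to \eqref{eq:exc}.

(c) Assume that $0\in F$ and \eqref{eq:exc} holds.
If $d(0)\le2$, the proof of (a) gives a small member without zeros that is positive.
If $d(0)=3$, a small member with $g(0)=g(1)=0<g(1/2)$ is nonnegative by (V1). Both contradict (b).
\end{proof}

We also use two elementary facts about polynomials.
\begin{itemize}
\item[(P1)] If $q_\nu\to q\ne0$ in $\Pi_N$, then for large $\nu$ the polynomial $q_\nu$ has at most as many zeros in $[0,1]$ as $q$, counted with multiplicity.
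\item[(P2)] If $O\subset\Pi_N$ is open and $m\le N$, then the set of pairs $(X,y)$ with $m$ nodes that are interpolated by a member of $O$ is open in the space of all such pairs.
\end{itemize}
The first follows from Hurwitz's theorem.
For the second, one corrects a given interpolant by the Lagrange polynomial of the residual, which depends continuously on $(X,y)$.
Finally, we need the following form of a classical theorem.

\begin{thm}(Knaster, Kuratowski, and Mazurkiewicz~\cite{KKM29})\\
\label{thm:kkm}
Let $C_1,\dots,C_m$ be closed subsets of an $(m-1)$-simplex.
Suppose that every point of the simplex lies in some $C_k$ for which its $k$th barycentric coordinate is positive.
Then $C_1\cap\dots\cap C_m\ne\emptyset$.
\end{thm}

\section{Degrees of exceptional members}
In this section, we determine the possible values of $d(u)$ and $d^*(u)$ for an exceptional member $u$.

\subsection*{Step 1: Exceptional members exist if the degree jumps by at least two}
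Fix $m\ge4$. For $N\ge m+2$, let $U_N$ be the set of all $q\in\Pi_N$ that take both signs on $[0,1]$ and have at most $m-1$ zeros there, counted with multiplicity.
This set is open in $\Pi_N$ by (P1), and it is invariant under multiplication by nonzero scalars.
We show that its members suffice to interpolate all nonzero data at $m$ nodes, including positive data.

\begin{lem}\label{lem:interp}
Every pair $(X,y)$ with $m$ nodes and $y\ne0$ is interpolated by a member of $U_{m+2}$.
\end{lem}
\begin{proof}
Let $p\in\Pi_m$ be the Lagrange interpolant. It has at most $m-1$ zeros, so we are done if it takes both signs.
Otherwise, replacing $y$ by $-y$ if necessary, we assume that $p\ge0$.

\medskip\noindent
{\bf (Case I)} $y_i=0$ for some node $x_i\in(0,1)$.

We have $p'(x_i)=0$ and $\omega_X'(x_i)\ne0$. Hence $p+t\omega_X$ changes sign at $x_i$ for $t\ne0$.
By (P1), it belongs to $U_{m+2}$ for small $t\neq0$.

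\medskip\noindent
{\bf (Case II)} $y_i>0$ for all nodes $x_i\in(0,1)$.

Let $W$ be the tuple of nodes with $y_i>0$, and let $k\ge m-2$ be their number.
Let $e$ be the product of those factors among $x$ and $1-x$ that vanish at a node outside $W$.
It is a polynomial of degree $m-k$ that is positive on $(0,1)$ and on $W$.
It suffices to find $s\in\Pi_{k+2}$ that takes the positive values $y_i/e(x_i)$ on $W$, takes a negative value somewhere, and has at most $k-1$ zeros with multiplicity.
Indeed, $es$ is then the required interpolant.

If $k=2$, then $m=4$ and $W=(x_2,x_3)$, and we take
\[ s(x)=(x-x_2/2)\bigl(\alpha(x-x_2)^2+\beta(x-x_3)^2\bigr) \]
with suitable $\alpha,\beta>0$.

Let $k\ge3$. It is enough to find a nonnegative $s_1\in\Pi_{k+2}$ with the prescribed values on $W$ that has at least one and at most $k-1$ zeros with multiplicity.
A zero of $s_1$ is not in $W$, so adding a small multiple of $\omega_W$ makes the value at that zero negative, and (P1) applies.
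The polynomial $s_0:=p/e\in\Pi_k$ is nonnegative. If it has a zero, we take $s_1=s_0$.
Otherwise, consider
\[ C:=\{\ell\in\Pi_2\mid s_0+\ell\omega_W\ge0\text{ on }[0,1]\}. \]
This is a closed convex proper subset of the plane $\Pi_2$ with $0$ in its interior, so its boundary is uncountable.
For every $\ell\in\partial C$, the polynomial $s_0+\ell\omega_W$ has a zero.

Put $R:=-s_0/\omega_W$.
A zero $z$ of $s_0+\ell\omega_W$ gives the supporting line $\{\tilde\ell\mid\tilde\ell(z)=R(z)\}$ of $C$ at $\ell$, and different zeros give nonparallel lines.
A planar convex set has at most countably many corners, so only countably many $\ell\in\partial C$ give two different zeros.
If a zero $z$ has multiplicity at least three, then $R''(z)=0$ and $\ell$ is the tangent to $R$ at $z$.
Since $R$ is a rational function with poles, this happens for only finitely many $\ell$.
For any remaining $\ell\in\partial C$, the polynomial $s_1:=s_0+\ell\omega_W$ has exactly one zero, and its multiplicity is at most $2\le k-1$.
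\end{proof}

\begin{lem}\label{lem:bound}
For every compact set $\mathcal X$ of tuples of $m$ nodes, there is $R>0$ such that every pair $(X,y)$ with $X\in\mathcal X$ and $y\ne0$ is interpolated by some $q\in U_{m+2}$ with $\|q\|<R|y|$.
\end{lem}
\begin{proof}
By (P2), the pairs that have an interpolant in $U_{m+2}$ of norm less than $R$ form an open set.
These sets increase with $R$, and by Lemma~\ref{lem:interp} they cover the compact set $\mathcal X\times\{|y|=1\}$.
Thus one of them covers it, and the claim follows by scaling.
\end{proof}

\begin{prop}(Polynomial examples)\\
\label{prop:example}
Let $m\ge4$ and $N\ge m+2$. Then $F:=\{0\}\cup U_N$ is varisolvent, with $d(0)=m$ and $d(q)=N$ for all $q\in U_N$.
The function $0$ is the unique best approximation to every constant, and $d^*(0)=N$.
\end{prop}
\begin{proof}
Since $U_N$ is open in $\Pi_N$ and $F\subset\Pi_N$, both axioms hold with degree $N$ at each $q\in U_N$.
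At $0$, Axiom (V1) holds with degree $m$ by the definition of $U_N$, and (V2) follows from Lemma~\ref{lem:bound} with $\mathcal X=\{X\}$.
Every $q\in U_N$ takes both signs, so $\|c-q\|>|c|$ for every constant $c$.
Finally, $0$ lies in the closure of $U_N$.
\end{proof}

\subsection*{Step 2: Exceptional members do not exist if the degree jumps by at most one}
Throughout this step, we assume for a contradiction that $F$ is varisolvent, that $0\in F$ and \eqref{eq:exc} holds, and that $d(0)=m$ and $d^*(0)\le m+1$.
By Lemma~\ref{lem:count}(c), there is $\varepsilon\in(0,c)$ such that every member of
\[ G:=\{g\in F\mid\|g\|<\varepsilon\} \]
has degree $m$ or $m+1$.
We fix nodes $0<x_1<\dots<x_m<1$, and we call the components $I_0,\dots,I_m$ of $[0,1]\setminus\{x_1,\dots,x_m\}$, from left to right, the \emph{gaps}.
Let $G(y)$ be the set of members of $G$ that interpolate $(X,y)$.

Two graphs in $G(y)$ use up all their permitted intersections at the nodes, and so they are nested.
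This kind of argument is classical for unisolvent families~\cite{To50}.
For finite families of $k$-intersecting curves, it is used by Miyata~\cite[Section~4]{Mi17} to obtain monotone sign patterns.

\begin{lem}\label{lem:nest}
If $g,h\in G(y)$ are distinct, then both have degree $m+1$, and $g(0)\ne h(0)$.
If $g(0)>h(0)$, then $(-1)^j(g-h)>0$ on $I_j$ for $j=0,\dots,m$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:count}(a) gives $m\le Z(g-h)\le\min\{d(g),d(h)\}-1\le m$.
Thus the nodes are the only zeros of $g-h$, and the sign changes at each of them.
\end{proof}

We parametrize nonnegative data by the simplex
\[ \Delta:=\{z\in\R^m\mid z_1+\dots+z_m=1,\ z_i\ge-1\text{ for all }i\}, \]
whose barycentric coordinates are $(1+z_i)/(m+1)$.
Put $y(z):=(\delta\max\{z_i,0\})_{i=1}^m$.
By (V2), we can choose $\delta>0$ so small that $G(y(z))\ne\emptyset$ for all $z\in\Delta$.
The set $Y:=y(\Delta)$ is compact and does not contain $0$.
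The family need not be locally compact, but the following substitute is available.

\begin{lem}\label{lem:compact}
There is a compact set $K\subset\bigcup_{y\in Y}G(y)$ that meets $G(y)$ for every $y\in Y$.
\end{lem}
\begin{proof}
Let $Y_0$ be the set of $y\in Y$ for which $G(y)$ contains a member of degree $m$.
For such $y$, the set $G(y)$ has a single element $g_y$ by Lemma~\ref{lem:nest}.

Let $y\in Y\setminus Y_0$ and $g\in G(y)$. We apply (V2) to $g$ with the nodes $0,x_1,\dots,x_m$.
For all $y'\in Y$ near $y$, the set $G(y')$ has more than one element, so all of its elements have degree $m+1$.
Moreover, it has an element $\sigma(y')$ whose value at $0$ is $g(0)$, and this element is unique by Lemma~\ref{lem:nest}.
Uniqueness and (V2) at $\sigma(y')$ show that $\sigma$ is continuous.
We call $\sigma$ a \emph{local section} through $g$.

In particular, $Y_0$ is closed.
If it is empty, we cover $Y$ by finitely many compact neighborhoods on which local sections are defined, and let $K$ be the union of their images.
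Suppose that $Y_0\ne\emptyset$.
The map $y\mapsto g_y$ is continuous on $Y_0$, again by uniqueness and (V2), so its image $K^*$ is compact.
By (V2), the set of $y\in Y$ for which $G(y)$ has a member at distance less than $1/\nu$ from $K^*$ is a neighborhood of $Y_0$ in $Y$.
It therefore contains $\{y\in Y\mid\dist(y,Y_0)\le r_\nu\}$ for suitable $r_1>r_2>\cdots\to0$. Put $r_0:=\infty$.

For each $\nu\ge0$, we cover the compact set $\{y\in Y\mid r_{\nu+1}\le\dist(y,Y_0)\le r_\nu\}$ by finitely many compact neighborhoods on which local sections are defined.
For $\nu\ge1$, we choose them so that all values lie within $1/\nu$ of $K^*$.
Let $K_\nu$ be the union of the images.
Each $K_\nu$ is compact, and these sets approach $K^*$.
Hence $K:=K^*\cup\bigcup_{\nu\ge0}K_\nu$ is compact.
\end{proof}

By Lemma~\ref{lem:lift}(b), every $g\in K$ is negative at some point, and that point is not a node.
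Since $K$ is compact, there is a finite set $T\subset I_0\cup\dots\cup I_m$ such that
\begin{equation}\label{eq:T}
\text{every $g\in K$ is negative at some point of $T$.}
\end{equation}
We enlarge $T$ so that it meets every gap.
For $z\in\Delta$ and $g\in G(y(z))$, we put $\mu_j(g):=\min\{g(t)\mid t\in T\cap I_j\}$ and
\[ \lambda_0(z,g):=\mu_0(g),\qquad
\lambda_j(z,g):=\min\{\mu_j(g),\ 2\varepsilon(1+z_j)-\lambda_{j-1}(z,g)\}\quad(1\le j\le m). \]
The second term in the minimum serves to enforce the boundary condition of Theorem~\ref{thm:kkm}.
The functions $\lambda_j$ are continuous, and $\lambda_j\le\mu_j<\varepsilon$.

Fix $z$ and let $g(0)$ increase within $G(y(z))$.
By Lemma~\ref{lem:nest} and induction on $j$, both terms in the minimum increase strictly if $j$ is even and decrease strictly if $j$ is odd.
Therefore, for $g,h\in G(y(z))$,
\begin{equation}\label{eq:mono}
\lambda_j(z,g)\le\lambda_j(z,h)\iff(-1)^jg(0)\le(-1)^jh(0).
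\end{equation}
For $1\le k\le m$, we say that $(z,g)$ has \emph{label} $k$ if
\[ \lambda_{k-1}(z,g)\ge0,\qquad\lambda_k(z,g)\ge0,\qquad\text{and, if $k\ge2$,}\quad\lambda_{k-2}(z,g)\le0. \]
A pair may have several labels.

\begin{lem}\label{lem:label}
For every $z\in\Delta$ and $g\in G(y(z))$, the pair $(z,g)$ has a label $k$ with $z_k>-1$.
\end{lem}
\begin{proof}
We omit the arguments $z$ and $g$, and classify the indices $j=0,\dots,m$ in this order.
An index $j$ is \emph{bad} if $\lambda_j<0$, or if $\lambda_j=0$, $j\ge1$, and $j-1$ is good. Otherwise it is \emph{good}.
Thus $\mu_j\ge\lambda_j\ge0$ for good $j$, and $\lambda_j\le0$ for bad $j$. We make two observations.
\begin{itemize}[itemsep=0mm]
\item[(i)] If $z_j=-1$ and $j-1$ is good, then $j$ is bad.
\item[(ii)] If $j$ is bad and $\mu_j>0$, then $j\ge1$, $g(x_j)=0$, and $j-1$ is good.
\end{itemize}
For (i), note that $\lambda_j\le-\lambda_{j-1}\le0$.
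In (ii), we have $\lambda_j\ne\mu_j$, so $j\ge1$ and $\lambda_j=2\varepsilon(1+z_j)-\lambda_{j-1}\le0$.
Since $\lambda_{j-1}<\varepsilon$, this forces $z_j<0$, and hence $g(x_j)=0$.
If $\lambda_j=0$, then $j-1$ is good by the definition of a bad index. If $\lambda_j<0$, then $\lambda_{j-1}>0$, and $j-1$ is again good.

Suppose that no two consecutive indices are good.
We choose points $t_0<\dots<t_m$ as follows.
If $j$ is good, we take any $t_j\in T\cap I_j$, so that $g(t_j)\ge0$.
If $j$ is bad and $\mu_j\le0$, we take $t_j\in T\cap I_j$ with $g(t_j)\le0$.
If $j$ is bad and $\mu_j>0$, we take $t_j=x_j$, so that $g(t_j)=0$ by (ii).
Whenever $j-1$ and $j$ are both bad, (ii) shows that $t_j\in I_j$.
In that case we insert the node $x_j$, at which $g\ge0$, between $t_{j-1}$ and $t_j$.
We obtain at least $m+1$ points at which $g$ is alternately nonnegative and nonpositive.
Since $g\ne0$, Lemma~\ref{lem:count} gives $m\le Z(g)\le d(0)-1=m-1$, a contradiction.

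Let $k$ be the least index such that $k-1$ and $k$ are good.
If $k\ge2$, then $k-2$ is bad. Hence $k$ is a label, and $z_k>-1$ by (i).
\end{proof}

\begin{prop}\label{prop:jump}
Every exceptional member $u$ of a varisolvent family satisfies $d^*(u)\ge d(u)+2$.
\end{prop}
\begin{proof}
Otherwise, we are in the situation above.
Let $C_k$ be the set of $z\in\Delta$ such that $(z,g)$ has label $k$ for some $g\in K\cap G(y(z))$.
It is closed because $K$ is compact.
By Lemmas~\ref{lem:compact} and~\ref{lem:label}, Theorem~\ref{thm:kkm} applies.
Thus there are a single point $z\in\Delta$ and functions $g_1,\dots,g_m\in K\cap G(y(z))$ such that $(z,g_k)$ has label $k$ for each $k$.

Put $a_k:=g_k(0)$. The labels give $\lambda_0(z,g_2)\le0\le\lambda_0(z,g_1)$ and
\[ \lambda_{k-2}(z,g_k)\le0\le\lambda_{k-2}(z,g_{k-2})\qquad(3\le k\le m). \]
By \eqref{eq:mono}, these inequalities say that
\[ \cdots\le a_6\le a_4\le a_2\le a_1\le a_3\le a_5\le\cdots. \]
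Hence $(-1)^ka_k\le(-1)^ka_1$ for every $k$. Using \eqref{eq:mono} once more, we obtain
\[ \mu_k(g_1)\ge\lambda_k(z,g_1)\ge\lambda_k(z,g_k)\ge0\qquad(1\le k\le m). \]
We also have $\mu_0(g_1)=\lambda_0(z,g_1)\ge0$. Thus $g_1\ge0$ on $T$, which contradicts \eqref{eq:T}.
\end{proof}

\begin{thm}(Solution of the constant error curve problem)\\
\label{thm:main}
Let $m$ and $N$ be positive integers.
There is a varisolvent family with an exceptional member $u$ satisfying $d(u)=m$ and $d^*(u)=N$ if and only if $m\ge4$ and $N\ge m+2$.
\end{thm}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:lift}(c) and Proposition~\ref{prop:jump}, and sufficient by Proposition~\ref{prop:example}.
\end{proof}

\section{Alternation theorem for existence sets}
A family is an \emph{existence set} if every continuous function has a best approximation from it.
In this section, we prove that Rice's theorem holds without exception for varisolvent existence sets.
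In fact, existence near the given member is enough.

\begin{thm}\label{thm:exist}
Every exceptional member of a varisolvent family $F$ is a uniform limit of functions that have no best approximation from $F$.
In particular, $F$ has no exceptional member if it is an existence set or if it is locally compact.
\end{thm}
\begin{proof}
Assume that $0\in F$ and \eqref{eq:exc} holds.
Since \eqref{eq:exc} remains true when $c>0$ is decreased, it suffices to show that the constant $c$ is a limit of functions without a best approximation.
Let $\psi$ be a continuous map from $[0,1]$ onto $[-1,0]$ that takes each value infinitely often, for example a coordinate of a Peano curve.
Put $f_t:=c+t\psi$ for $0<t<c$.
Suppose that $f_t$ has a best approximation $h_t$ for a sequence of values $t\to0$.
The errors $E_t:=\|f_t-h_t\|=\dist(f_t,F)$ tend to $\dist(c,F)=c$.

We first check that $f_t-h_t$ is not constant.
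The function $f_t$ is positive and nonconstant, so $0$ is not a best approximation to it by Theorem~\ref{thm:rice}. Hence $E_t<\|f_t\|=c$.
If $f_t-h_t$ were a constant $\gamma$, then $|\gamma|<c$ and $h_t=c-\gamma+t\psi$.
By (V1), this function has finitely many zeros, and so it has none by the choice of $\psi$.
Its maximum is $c-\gamma\in(0,2c)$. Thus $0<h_t<2c$, contrary to \eqref{eq:exc}.

By Theorem~\ref{thm:rice}, there is a set $A_t$ of $d(h_t)+1$ points at which $h_t$ is alternately equal to $f_t-E_t$ and $f_t+E_t$.
These two functions tend uniformly to $0$ and $2c$, respectively.
For a nonempty open interval $J\subset(0,1)$, Lemma~\ref{lem:lift}(a) gives $g_J\in F$ with $\|g_J\|<c$ that is positive on the compact set $[0,1]\setminus J$.
For fixed $J$ and small $t$, the function $h_t-g_J$ therefore has the same nonzero sign as $h_t-f_t$ at every point of $A_t\setminus J$.

Taking $J=(1/2,1)$ and applying (V1) to $g_J$, we see that $A_t$ has at most $d(g_J)$ points in $[0,1/2]$ for small $t$.
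The choice $J=(0,1/2)$ similarly bounds the number of points in $[1/2,1]$.
Passing to a subsequence, we may thus assume that $|A_t|$ is constant and that the points of $A_t$ converge.
Now choose $J$ whose closure contains none of the limits.
For small $t$, we have $A_t\cap J=\emptyset$, so $h_t-g_J$ has strictly alternating signs at $d(h_t)+1$ points.
This contradicts (V1) for $h_t$.

Finally, if $\{g\in F\mid\|g-u\|\le r\}$ is compact, then every $f$ with $\|f-u\|\le r/2$ has a best approximation. This gives the statement on local compactness.
\end{proof}

\section{Closed families with an exceptional member}
Every existence set is closed, whereas the families in Proposition~\ref{prop:example} are not.
In this section, we show that closedness cannot replace existence in Theorem~\ref{thm:exist}.
We replace the open set of polynomials by countably many small closed pieces.
The pieces are far enough apart to keep the number of intersections bounded, and numerous enough to interpolate all small data.

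We fix $m\ge4$ and put
\[ n:=m+2,\qquad N:=2(n+1)^2,\qquad U:=U_n\subset\Pi_n. \]

\subsection*{Step 1: Bounded closed families with few mutual intersections}
Divide $[0,1]$ into $4mN$ closed intervals of equal length $\rho$, called \emph{cells}, and color them cyclically with $4m$ colors.
For a color $r$, let $B_r$ be the set of $p\in\Pi_N$ with $|p(\xi)|<1$ at the left endpoints $\xi$ of all $N$ cells of color $r$.
This set is open and bounded, and it contains every $p\in\Pi_N$ with $\|p\|<1$.
Let $\Lambda\ge1$ be an upper bound for $\|p\|$ and $\|p'\|$ over all $r$ and all $p\in B_r$.

Let $L\ge2\Lambda$ be a parameter. For $p\in B_r$, we define a function $S_rp$ as follows.
Outside the cells of color $r$, it is equal to $p$. On a cell $[\xi,\xi+\rho]$ of color $r$, we put $w:=L(x-\xi)$ and
\begin{equation}\label{eq:S}
S_rp(x):=p(x)+(\xi+\rho-x)\left(\frac{w}{1+w-p(x)}-\frac{w}{1+w+p(x)}\right).
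\end{equation}
Both denominators are at least $1-|p(\xi)|+w/2>0$, so both fractions lie in $[0,2]$.
The added term vanishes at both ends of the cell.
Hence $S_r$ is a continuous map from $B_r$ to $C[0,1]$, and
\begin{equation}\label{eq:Sbound}
\|S_rp\|\le\Lambda+2,
\end{equation}
whatever the value of $L$.

\begin{lem}\label{lem:patch}
The set $S_r(B_r)$ is closed in $C[0,1]$ and varisolvent, and all of its members have degree $N$.
\end{lem}
\begin{proof}
For fixed $x$, the value $S_rp(x)$ is a continuous and strictly increasing function of $p(x)$, defined on an open interval.
Thus $S_rp-S_rq$ has the same zeros as $p-q$, which gives (V1).
Small changes of $S_rp$ at $N$ nodes correspond to small changes of $p$ at these nodes.
Since $B_r$ is open and $S_r$ is continuous, this gives (V2).

Suppose that $S_rp_\nu\to h$ uniformly. We may assume that $p_\nu\to p$ in $\Pi_N$.
If $p\in B_r$, then $h=S_rp$.
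Otherwise, by symmetry, we may assume that $p(\xi)=1$ at the left endpoint of a cell of color $r$.
Then $h(\xi)=1$. On $(\xi,\xi+\rho]$, the function $h$ is given by \eqref{eq:S}, since the denominators are at least $w/2>0$ there. Hence
\[ \lim_{x\downarrow\xi}h(x)=1+\frac{\rho L}{L-p'(\xi)}>1, \]
which contradicts the continuity of $h$.
\end{proof}

\begin{lem}\label{lem:sep}
There are $L\ge2\Lambda$ and $M\ge1$ such that the function
\[ \Phi=D+\alpha S_rp-\beta S_{\tilde r}\tilde p \]
has fewer than $N$ zeros for all $D\in\Pi_n$ with $\|D\|=1$, all $\alpha,\beta\in[0,1/M]$, all colors $r,\tilde r$, and all $p\in B_r$, $\tilde p\in B_{\tilde r}$.
\end{lem}
\begin{proof}
Otherwise, for each large integer $\nu$ there is a counterexample $\Phi_\nu$ with $L=M=\nu$.
Passing to a subsequence, we assume that $r$ and $\tilde r$ are fixed and that $D_\nu\to D$, where $\|D\|=1$.
By \eqref{eq:Sbound}, $\Phi_\nu\to D$ uniformly.
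For large $\nu$, all zeros of $\Phi_\nu$ therefore lie in the cells that contain a zero of $D$. There are at most $2(n-1)$ such cells.

Fix one of them, say $[\xi,\xi+\rho]$. If its color is $r$, put
\[ Q_\nu:=\frac{(1+w)^2-p_\nu^2}{L^2}, \]
and otherwise put $Q_\nu:=1$.
This polynomial is positive on the cell and converges to $(x-\xi)^2$ or to $1$.
On the cell, $Q_\nu S_rp_\nu$ is equal to $Q_\nu p_\nu+2(\xi+\rho-x)wp_\nu/L^2$ in the first case and to $p_\nu$ in the second.
In either case, it is a polynomial whose degree and coefficients are bounded independently of $\nu$.
Define $\tilde Q_\nu$ in the same way from $\tilde r$ and $\tilde p_\nu$.

On the cell, $Q_\nu\tilde Q_\nu\Phi_\nu$ coincides with a polynomial of bounded degree.
Since $\alpha_\nu,\beta_\nu\to0$, these polynomials converge to $(x-\xi)^eD$ for some $e\in\{0,2,4\}$, which is nonzero and has degree at most $n+3$.
By (P1), $\Phi_\nu$ has at most $n+3$ zeros in the cell for large $\nu$.
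In total it has at most $2(n-1)(n+3)<N$ zeros, a contradiction.
\end{proof}

From now on, we fix $L$ and $M$ as in Lemma~\ref{lem:sep}.

\subsection*{Step 2: Well-separated copies can interpolate all small data}

\begin{defn}(Patches and packings)\\
For $g\in\Pi_n$, $\varepsilon>0$, and a color $r$, the set $g+\varepsilon S_r(B_r)$ is called a \emph{patch}.
Its \emph{ball} is the closed ball in $\Pi_n$ with center $g$ and radius $M\varepsilon$.
The patch is \emph{admissible} if its ball lies in $U$, if $M\varepsilon\le\|g\|/2$, and if every member of the patch takes both signs and has at most $m-1$ zeros.
A \emph{packing} is a finite collection of admissible patches with pairwise disjoint balls.
\end{defn}

The interpolants of a pair $(X,y)$ contain lines of direction $\omega_X$.
We place the centers of the patches so that every such line passes close to one of them.
The following lemma is an elementary case of the construction of dense forests (see \cite{SW16}).

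\begin{lem}\label{lem:forest}
For every $v_0\in\Pi_n\setminus\{0\}$, there are $\tau>0$ and a set $\Gamma\subset\Pi_n$, with pairwise distances greater than $2M$, that have the following property.
If $q,v\in\Pi_n$ and $\|v-v_0\|<1/(2\tau)$, then $\dist(q+tv,\Gamma)<1$ for some $t\in[0,\tau]$.
\end{lem}
\begin{proof}
Let $H$ be a linear complement of $\R v_0$, and let $\Theta\subset H$ be a lattice such that every point of $H$ is within $1/2$ of $\Theta$.
Choose an integer $k$ such that the distances in $k\Theta$ exceed $2M$.
Let $\Theta_1,\dots,\Theta_s$ be the cosets of $k\Theta$ in $\Theta$, and extend this sequence periodically to all integer indices.
Choose $a>0$ with $\dist(av_0,H)>2M$, and put
\[ \Gamma:=\bigcup_{i\in\mathbb Z}(\Theta_i+iav_0),\qquad\tau:=sa. \]
The distances in $\Gamma$ exceed $2M$.
Write $q=q_0+bv_0$ with $q_0\in H$, and take $\theta\in\Theta$ within $1/2$ of $q_0$.
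There is $i$ with $\theta\in\Theta_i$ and $t:=ia-b\in[0,\tau]$.
The distance from $q+tv$ to $\theta+iav_0\in\Gamma$ is at most $1/2+\tau\|v-v_0\|<1$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $A$ be a compact set of pairs $(X,y)$ with $m$ nodes, each of which has an interpolant in $U$ of norm less than $\eta$.
Then every packing can be extended to a packing in which all members of the new patches have norm less than $5\eta$, and every pair in $A$ is interpolated by a member of a new patch.
\end{lem}
\begin{proof}
For a tuple $X_0$, let $\Gamma$ and $\tau$ be given by Lemma~\ref{lem:forest} with $v_0=\omega_{X_0}$.
There is a compact neighborhood of $X_0$ in which every tuple $X$ satisfies $\|\omega_X-v_0\|<1/(2\tau)$ and meets only cells that are met by $X_0$.
Finitely many such neighborhoods cover the tuples occurring in $A$, and we can treat them one after another.
We may therefore assume that a single neighborhood contains all of these tuples.
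Since $X_0$ meets at most $2m$ cells, there are at least $2m$ colors whose cells contain no node of any tuple in the neighborhood. We call these colors \emph{free}.

Let $\Omega$ be the union of the balls of the given packing, and consider the open set
\[ O:=\{q\in U\setminus\Omega\mid\|q\|<4\eta\}. \]
We claim that every $(X,y)\in A$ has an interpolant in $O$.
Take an interpolant $q\in U$ with $\|q\|<\eta$, and suppose that it lies in one of the balls, with center $g$.
Then $\|g\|/2\le\|q\|<\eta$, so every point of this ball has norm less than $3\eta$.
The ball is a compact subset of $U$ and has positive distance from the other balls.
Moving along the line $q+t\omega_X$ until we have just left it, we obtain an interpolant in $O$. This proves the claim.

By (P2) and the compactness of $A$, there is $\sigma>0$ such that every pair in $A$ has an interpolant $q$ with $\dist(q,\Pi_n\setminus O)>2\sigma$.
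Let
\[ C:=\{g\in\Pi_n\mid\dist(g,\Pi_n\setminus O)\ge\sigma\}. \]
This is a compact subset of $O$.
The zeros of any $g\in C$ meet at most $2m-2$ cells, so there is a free color $r(g)$ on whose cells $g$ has no zero.
By compactness, we can choose these colors so that $|g|\ge\kappa$ on the cells of color $r(g)$, where $\kappa>0$ does not depend on $g$.

We choose $\varepsilon>0$ so small that
\[ M\varepsilon<\sigma/2,\qquad(\Lambda+2)\varepsilon<\min\{\kappa,\eta\},\qquad(\tau\|v_0\|+2)\varepsilon<\sigma, \]
and that $g+\varepsilon p\in U_N$ for all $g\in C$ and all $p\in\Pi_N$ with $\|p\|\le\Lambda$.
The last condition can be met because $C$ is a compact subset of the open set $U_N\subset\Pi_N$.
We add the patches $g+\varepsilon S_{r(g)}(B_{r(g)})$ for the finitely many $g\in C\cap\varepsilon\Gamma$.

Their balls are pairwise disjoint and lie in $O$.
Since $0\notin O$, we have $\|g\|\ge\sigma>2M\varepsilon$.
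On the cells of color $r(g)$, both $g+\varepsilon S_{r(g)}p$ and $g+\varepsilon p$ have the nonzero sign of $g$, and elsewhere they are equal.
As $g+\varepsilon p\in U_N$, the new patches are admissible.
Their members have norm less than $5\eta$ by \eqref{eq:Sbound}.

Finally, let $(X,y)\in A$, and let $q$ be an interpolant with $\dist(q,\Pi_n\setminus O)>2\sigma$.
Lemma~\ref{lem:forest}, applied to $q/\varepsilon$ and $v=\omega_X$, gives $t\in[0,\tau]$, $g\in\varepsilon\Gamma$, and $p\in\Pi_n$ with
\[ q+\varepsilon t\omega_X=g+\varepsilon p,\qquad\|p\|<1. \]
Then $\|q-g\|<\sigma$, so $g\in C$. Moreover, $p\in B_{r(g)}$.
Since $r(g)$ is free, $g+\varepsilon S_{r(g)}p$ agrees with $g+\varepsilon p$ at the nodes, and hence it interpolates $(X,y)$.
\end{proof}

\begin{thm}\label{thm:closed}
For every $m\ge4$, there is a closed and bounded varisolvent family $F\subset C[0,1]$ in which $0$ is an exceptional member of degree $m$ and all other members have degree $2(m+3)^2$.
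\end{thm}
\begin{proof}
For $k\ge1$, let $\mathcal X_k$ be the compact set of tuples of $m$ nodes with $x_{i+1}-x_i\ge1/(km)$ for all $i$.
Let $R_k$ be the corresponding constant from Lemma~\ref{lem:bound}.
Choose $\delta_1>\delta_2>\cdots\to0$ with $R_k\delta_k\le1/k$, and put
\[ A_k:=\mathcal X_k\times\{y\in\R^m\mid\delta_{k+1}\le|y|\le\delta_k\}. \]
Starting from the empty packing, we apply Lemma~\ref{lem:extend} with $A=A_k$ and $\eta=1/k$ for $k=1,2,\dots$ in turn.
Let $F$ consist of $0$ and the members of all the patches obtained.

Each patch is closed by Lemma~\ref{lem:patch}.
Stage $k$ adds finitely many patches, and their members have norm less than $5/k$.
Hence $F$ is closed and bounded.

Consider a member of a patch. Axiom (V2) holds with degree $N$ by Lemma~\ref{lem:patch}, and so does (V1) with respect to the other members of the same patch.
Its difference with $0$ has at most $m-1$ zeros.
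Two different patches, with centers $g,\tilde g$ and scales $\varepsilon,\tilde\varepsilon$, have disjoint balls, so $\|g-\tilde g\|>M(\varepsilon+\tilde\varepsilon)$.
After division by $\|g-\tilde g\|$, the difference of a member of one and a member of the other has the form considered in Lemma~\ref{lem:sep}.
It therefore has fewer than $N$ zeros.
Thus every nonzero member of $F$ has degree $N=2(m+3)^2$.

At $0$, Axiom (V1) holds with degree $m$ because the patches are admissible.
To verify (V2), let $X$ and $\varepsilon>0$ be given, and choose $k_0$ with $X\in\mathcal X_{k_0}$ and $5/k_0<\varepsilon$.
If $0<|y|<\delta_{k_0}$, then $(X,y)\in A_k$ for some $k\ge k_0$.
Hence $(X,y)$ is interpolated by a member of $F$ of norm less than $\varepsilon$. The data $y=0$ are interpolated by $0$.

Finally, every nonzero member of $F$ takes both signs, so $0$ is the best approximation to every constant.
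\end{proof}

\section{Concluding remarks}
We have shown that the exception for constant errors in the alternation theorem for varisolvent families cannot be removed, and so the density property does not follow from (V1) and (V2).
The exception disappears at a member $u$ if $d(u)\le3$, if $d^*(u)\le d(u)+1$, or if all functions near $u$ have best approximations.
Neither of the two numerical bounds can be improved, and existence cannot be replaced by closedness.

Rice's original definition also requires the family to depend continuously on a parameter in a subset of a Euclidean space.
Our positive results do not use this assumption.
The families in Proposition~\ref{prop:example} satisfy it, with the coefficients as parameters, and they are path-connected.
We have made no attempt to optimize the degree $2(m+3)^2$ in Theorem~\ref{thm:closed}, and we do not know whether it can be lowered to $m+2$.

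\begin{thebibliography}{99}
\bibitem{BL68}
R.~B. Barrar and H.~L. Loeb,
On $N$-parameter and unisolvent families,
{\it J. Approx. Theory} 1 (1968), 180--181.

\bibitem{Br74}
D.~Braess,
On varisolvency and alternation,
{\it J. Approx. Theory} 12 (1974), 230--233.

\bibitem{Br86}
D.~Braess,
{\it Nonlinear Approximation Theory},
Springer, Berlin, 1986.

\bibitem{Du68}
C.~B. Dunham,
Necessity of alternation,
{\it Canad. Math. Bull.} 11 (1968), 743--744.

\bibitem{KKM29}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz,
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe,
{\it Fund. Math.} 14 (1929), 132--137.

\bibitem{LT74}
W.~H. Ling and J.~E. Tornga,
The constant error curve problem for varisolvent families,
{\it J. Approx. Theory} 11 (1974), 54--72.

\bibitem{Mi17}
H.~Miyata,
On combinatorial properties of points and polynomial curves,
arXiv:1703.04963.

\bibitem{Mo49}
T.~S. Motzkin,
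Approximation by curves of a unisolvent family,
{\it Bull. Amer. Math. Soc.} 55 (1949), 789--793.

\bibitem{Ri61}
J.~R. Rice,
Tchebycheff approximations by functions unisolvent of variable degree,
{\it Trans. Amer. Math. Soc.} 99 (1961), 298--302.

\bibitem{Ri69}
J.~R. Rice,
{\it The Approximation of Functions, Vol.~2: Nonlinear and Multivariate Theory},
Addison-Wesley, Reading, 1969.

\bibitem{SW16}
Y.~Solomon and B.~Weiss,
Dense forests and Danzer sets,
{\it Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 1053--1074.

\bibitem{To50}
L.~Tornheim,
On $n$-parameter families of functions and associated convex functions,
{\it Trans. Amer. Math. Soc.} 69 (1950), 457--467.
\end{thebibliography}

\end{document}
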